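\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools,booktabs,enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\Eq}{eq}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title{An exponential lower bound for the active-set method with a linear objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Disser and Mosis proved that the active-set method can need exponentially many iterations under all pivot rules, and they proposed to lower the degree of their objective towards~$1$.
All exponential bounds of this kind so far use non-concave objectives.
We give one for a \emph{linear} objective, under the usual convention that the constraint added after a step is one that blocked the step.
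The bound extends to Euclidean projection onto a polytope, and thus to strictly concave quadratic maximization.
For the simplex method, it covers every pivot rule that avoids degenerate pivots whenever it can.
Our polytope is degenerate, and this is necessary: for non-degenerate constraints, every concave objective admits a run of quasi-polynomial length.
\end{abstract}

\section{Introduction}

Lower bounds for the simplex method~\cite{dantzig} have traditionally been proved for one pivot rule at a time, first with deformed products~\cite{km,jeroslow,az} and later with counters built from Markov decision processes~\cite{friedmann,fhz}.
Disser and Mosis~\cite{dm} proposed to treat all rules at once by passing to the active-set method, which extends the simplex method to non-linear objectives.
They found a polynomial of degree~$n$ on which every pivot rule visits all vertices of the $n$-dimensional hypercube.
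They named degree~$1$ as the final goal, and they asked about concave quadratic objectives as a step towards it~\cite[Question~3]{dm}.

Bach, Disser, Huiberts, and Mosis~\cite{bdhm} obtained an exponential bound for the convex objectives $x_1^{1+\varepsilon}+\vec c^\top\vec x$ with $\varepsilon\in(0,1]$.
For concave objectives, exponential bounds are known for individual rules, for instance in Wolfe's method~\cite{wolfe}.
Very recently, OpenAI~\cite{openai} announced polytopes of super-polynomial diameter (see~\cite{bdm,cw}).
These rule out a polynomial number of pivots even for linear objectives.
However, no argument based on diameters can give an exponential bound, since monotone paths of quasi-polynomial length always exist~\cite{kk,kalai}.

We use a different obstruction.
At a degenerate vertex, a basis offers only some of the incident edges.
The others become available after \emph{degenerate pivots}, which change the basis without moving.
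Such pivots are usually regarded as a cost to be kept small, see~\cite{ks,bks} for recent work.
The active-set method of~\cite{dm} releases as few constraints as are needed to make progress, so it always takes an improving edge of the current basis if there is one.
We show that this preference can force an exponentially long run.

\subsubsection{Our results.}
Throughout, the method adds a \emph{blocking} constraint after a step.
The pivot rule chooses the direction and, in case of a tie, the blocking constraint.
It may use memory, randomness, and unlimited computation.
Section~\ref{sec:method} gives the details.

\begin{theorem}\label{thm:main}
For every $K\in\N$, there are a polytope $\PP=\{\vec x\colon A\vec x\le\vec b\}$ with $n=8K+1$ variables and $26K+2$ constraints, a linear objective $\vec c^\top\vec x$, and a non-degenerate vertex~$\vec{x^0}$ such that the active-set method started in~$\vec{x^0}$ takes exactly
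\[
4\cdot3^K+2K-3
\]
iterations under every pivot rule.
All data are integral.
The entries of~$A$ have absolute value at most~$10$, those of~$\vec c$ are $\mathcal O(n)$, and those of~$\vec b$ have $\mathcal O(n)$ bits.
\end{theorem}

In this setting, the question about concave quadratics has an exponential answer, even for the best-conditioned objectives.

\begin{corollary}\label{cor:qp}
There is a point $\vec a\in\Z^n$ of polynomial encoding length such that the active-set method started in~$\vec{x^0}$ needs $2^{\Omega(n)}$ iterations to maximize $-\|\vec x-\vec a\|^2$ over~$\PP$, under every pivot rule.
\end{corollary}

Call a simplex pivot rule \emph{eager} if it makes a degenerate pivot only when the current basis has no non-degenerate improving pivot.
On non-degenerate programs, this is no restriction.

\begin{corollary}\label{cor:simplex}
On the linear program of Theorem~\ref{thm:main}, every eager pivot rule needs $2^{\Omega(n)}$ simplex pivots from~$\vec{x^0}$, however it selects the entering and leaving indices.
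\end{corollary}

By contrast, the same program can be solved with $\mathcal O(n)$ pivots, two of which are degenerate (Proposition~\ref{prop:short}).
So Corollary~\ref{cor:simplex} does not extend to all simplex rules, and we obtain no new bound on diameters.
Our last result shows that degeneracy is unavoidable for an exponential bound, even for concave objectives of arbitrary degree.

\begin{theorem}\label{thm:upper}
Let $f\colon\R^n\to\R$ be concave and continuously differentiable, and let a polytope be given by a non-degenerate system of~$m$ inequalities.
From every feasible point, some pivot rule lets the active-set method maximize~$f$ within $2m\,(n+1)^{1+\log_2m}$ iterations.
\end{theorem}

\subsubsection{Notation.}
Vectors are set in bold, and $[n]\coloneqq\{1,\dots,n\}$.
The $j$-th row of~$A$ is~$\vec{A_{j\cdot}}$, and $\Eq(\vec x)\coloneqq\{j\colon\vec{A_{j\cdot}}\vec x=b_j\}$ is the set of constraints that are \emph{tight} in~$\vec x$.
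A vertex is \emph{non-degenerate} if exactly~$n$ constraints are tight in it, and a system is non-degenerate if all its vertices are.
We identify $\Z_3$ with $\{0,1,2\}$.

\section{Simplex and active-set method}\label{sec:method}

\noindent\textbf{The active-set method} of~\cite{dm} maximizes a continuously differentiable function~$f$ over a polytope $\PP=\{\vec x\colon A\vec x\le\vec b\}$.
Its \emph{state} consists of a point $\vec x\in\PP$ and an \emph{active set} $\A\subseteq\Eq(\vec x)$, where initially $\A=\Eq(\vec x)$.
A direction~$\vec d$ is \emph{feasible} if $\vec{A_{j\cdot}}\vec d\le0$ for all $j\in\Eq(\vec x)$, and \emph{improving} if $\nabla f(\vec x)^\top\vec d>0$.
While a feasible improving direction exists, the method performs the following iteration.
\begin{enumerate}
\item Choose a feasible improving~$\vec d$ that maximizes $|\{j\in\A\colon\vec{A_{j\cdot}}\vec d=0\}|$.
\item If $\vec{A_{j\cdot}}\vec d<0$ for some $j\in\A$, remove one such index from~$\A$. If another such index remains, end the iteration.
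\item Replace~$\vec x$ by $\vec x+\mu\vec d$, where
\[
\mu\coloneqq\inf\{\lambda\ge0\colon\vec x+\lambda\vec d\notin\PP\text{ or }\nabla f(\vec x+\lambda\vec d)^\top\vec d\le0\}.
\]
\item If $\nabla f(\vec x)^\top\vec d>0$ in the new point, add to~$\A$ a \emph{blocking} constraint, that is, some $j\in\Eq(\vec x)$ with $\vec{A_{j\cdot}}\vec d>0$.
\end{enumerate}

Step~(iv) is the textbook convention~\cite{fletcher,nw}, and it keeps the active constraints linearly independent.
The pseudocode in~\cite{dm} admits any $j\in\Eq(\vec x)\setminus\A$.
The two versions agree when the method moves between non-degenerate vertices.
On degenerate systems, the pseudocode also admits constraints that were tight during the whole step.
Our lower bounds do not cover rules that add such a constraint.

\medskip
\noindent\textbf{The simplex method} works with \emph{bases}, that is, sets~$\A$ of~$n$ linearly independent tight constraints.
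For $j\in\A$, the \emph{basic direction releasing~$j$} raises the slack of~$j$ by one and keeps the rest of~$\A$ tight.
The \emph{slope} of a direction~$\vec d$ is $\vec c^\top\vec d$.
A pivot follows a basic direction of positive slope as far as possible and replaces~$j$ by a blocking constraint.
It is \emph{degenerate} if the direction is infeasible, so that the step has length zero.

\begin{proposition}\label{prop:equiv}
If~$\A$ is a basis with a feasible improving basic direction, then step~(i) chooses a positive multiple of such a direction.
For a linear objective, the possible iterations are then exactly the non-degenerate simplex pivots.
\end{proposition}
\begin{proof}
Only $\vec d=\vec0$ keeps all of~$\A$ tight.
The feasible directions that keep exactly $n-1$ constraints of~$\A$ tight are the positive multiples of the feasible basic directions.
For a linear objective, steps (ii)--(iv) carry out the corresponding pivot.
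\qed
\end{proof}

\section{Exponential bounds for linear and concave objectives}\label{sec:bound}

Our program implements a ternary counter.
Its parts are \emph{rotors}, which are large triangles with truncated corners.
The objective drives each rotor around its triangle, and a \emph{lock} holds the rotor in its current corner until it is its turn.
A locked rotor may have an improving edge, but neither of the two bases in which a lock can close offers this edge.

As in deformed products~\cite{km,az}, the size of each triangle depends on the variables of other rotors.
The idea of guarding a long edge by a short one goes back to Jeroslow~\cite{jeroslow}.

We define the program in Section~\ref{sec:program} and compute its basic directions in Section~\ref{sec:directions}.
Section~\ref{sec:counter} shows that every run follows the counter, which yields the lower bounds in Section~\ref{sec:proofs}.
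Section~\ref{sec:degeneracy} explains why degeneracy is needed.

\subsection{The linear program}\label{sec:program}

Fix $K\in\N$ and let $N\coloneqq2K$.
Rotor $i\in[N]$ has three variables $x_{i,s}$ with $s\in\Z_3$, and a lock variable~$w_i$.
Rotors $2k-1$ and~$2k$ form \emph{level}~$k\in[K]$.
One more variable~$z$ starts the counter.
The vector $\vec x\in\R^{4N+1}$ collects all these variables.

Let $M_k\coloneqq20^k\,2^{N+2}$.
For $s\in\Z_3$ and $k\in[K]$, define the linear forms
\[
\Pi_k^s\coloneqq\sum_{i\in\{2k-1,2k\}}(x_{i,s}-x_{i,s+1}),\qquad\Pi_0^s\coloneqq0.
\]
We also use the affine functions
\begin{align*}
m_i&\coloneqq x_{i,0}+x_{i,1}+x_{i,2},\qquad W_i\coloneqq2+\sum\nolimits_{j>i}w_j,\qquad o_i\coloneqq W_i-w_i,\\
e_{2k-1}&\coloneqq M_k+\Pi^1_{k-1}-\Pi^0_{k-1}+10\,o_{2k-1}-m_{2k-1},\\
e_{2k}&\coloneqq M_k+\Pi^2_{k-1}-\Pi^1_{k-1}+10\,o_{2k}-m_{2k},\\
y&\coloneqq M_{K+1}+\Pi^0_K-\Pi^2_K-z.
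\end{align*}
The polytope~$\PP$ is given by $z\ge0$, $y\ge0$, and the following thirteen constraints for each rotor~$i$:
\begin{gather}
x_{i,s}\ge0,\quad x_{i,s+1}+x_{i,s-1}\ge1,\quad x_{i,s+1}+2x_{i,s-1}+w_i\ge2\qquad(s\in\Z_3),\label{eq:rotor}\\
w_i\ge0,\qquad o_i\ge0,\qquad w_i\le1+z,\qquad e_i\ge0.\notag
\end{gather}
Up to an additive constant, the objective $\vec c^\top\vec x$ is
\begin{equation}\label{eq:objective}
\varphi\coloneqq z+\Pi_K^2+\sum_{k=1}^{K-1}\Pi_k^0+\sum_{i=1}^N\bigl((13-10i)\,w_i-e_i\bigr).
\end{equation}
The starting point~$\vec{x^0}$ is determined by $z=0$ and
\[
x_{i,0}=0,\quad x_{i,1}=1,\quad w_i=1,\quad e_i=0\qquad\text{for all }i\in[N].
\]
We first check that the triangles stay large.

\begin{lemma}\label{lem:size}
The set~$\PP$ contains~$\vec{x^0}$ and lies in $[0,2M_{K+1}]^n$.
Every point of~$\PP$ satisfies $w_i\le2^N$ for all~$i$, and $y+z\ge M_{K+1}/2$.
If it satisfies $e_i=0$, then $m_i\ge M_1/2>3$.
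\end{lemma}
\begin{proof}
From $0\le w_i\le W_i$, downward induction gives $W_i\le2^{N+1-i}$.
Hence $w_i,o_i\in[0,2^N]$.

Every coefficient in a difference $\Pi^s_{k-1}-\Pi^{s'}_{k-1}$ has absolute value at most~$2$.
Suppose that $k=1$, or that both rotors~$j$ of level $k-1$ have non-negative variables and $m_j\le\frac32M_{k-1}$.
Then each rotor~$i$ of level~$k$ satisfies
\begin{equation}\label{eq:size}
|m_i+e_i-M_k|\le6M_{k-1}+10\cdot2^N\le M_k/2.
\end{equation}
As $e_i\ge0$, this gives $m_i\le\frac32M_k$, so~\eqref{eq:size} holds on~$\PP$ for all levels by induction.
In the same way, $|y+z-M_{K+1}|\le6M_K$.
The stated bounds follow.

In~$\vec{x^0}$, we have $o_i\in[0,2^N]$, and the same induction gives $x_{i,2}=m_i-1>2$ and $y>0$.
Thus $\vec{x^0}\in\PP$.
\qed
\end{proof}

The counter takes the values $t\in\{-1,0,\dots,3^K-1\}$.
For $t\ge0$, write $t=\sum_{k=1}^{K+1}q_k3^{k-1}$ with digits $q_k\in\{0,1,2\}$, so that $q_{K+1}=0$.
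For $t=-1$, let all $K+1$ digits equal~$2$.
We encode~$q_k$ for $k\in[K]$ by two bits,
\[
(r_{2k-1},r_{2k})\coloneqq(0,0),\ (1,0),\ (1,1)\qquad\text{for }q_k=0,\ 1,\ 2,\text{ respectively}.
\]
The \emph{position} of rotor~$i$ of level~$k$ is
\[
s_i\coloneqq q_{k+1}-1+r_i\in\Z_3.
\]
So $r_i=1$ means that the rotor has reached the corner~$q_{k+1}$, and $r_i=0$ means that it is one corner behind.
We abbreviate $u_i\coloneqq x_{i,s_i+1}$ and $v_i\coloneqq x_{i,s_i-1}$.
For $0\le t<3^K-1$, the \emph{current rotor} is $p\coloneqq\min\{i\colon r_i=0\}$.
For the two extreme values of~$t$, there is no current rotor.

\begin{lemma}\label{lem:increment}
The positions for $t=-1$ and $t=0$ agree.
For $0\le t<3^K-1$, passing from~$t$ to $t+1$ increases~$s_p$ by one and changes no other position.
It sets~$r_p$ to~$1$ and changes no bit~$r_i$ with $i>p$.
\end{lemma}
\begin{proof}
For $t\in\{-1,0\}$, all positions equal~$2$.
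Now let~$p$ belong to level~$k$.
Then~$q_k$ is the lowest digit different from~$2$.
It increases by one, and all lower digits become~$0$.
On levels~$k$ and above, only~$r_p$ and~$s_p$ change.
On a level $k'<k$, both bits drop from~$1$ to~$0$ while $q_{k'+1}$ increases by one modulo~$3$.
These changes cancel in the positions.
\qed
\end{proof}

For each counter value, the objective splits into one term per rotor.

\begin{lemma}\label{lem:objective}
Fix~$t$, and let $\zeta\coloneqq z$ if $t=-1$ and $\zeta\coloneqq-y$ otherwise.
On all of~$\R^n$,
\[
\varphi=\mathrm{const}+\zeta+\sum_{i=1}^N\bigl(\alpha_iu_i-v_i+\beta_iw_i-(1+r_i)e_i\bigr),
\]
where $\alpha_i\coloneqq1-3r_i$ and $\beta_i\coloneqq3-10r_i-10\sum_{j<i}(1-r_j)$.
\end{lemma}
\begin{proof}
By the definitions of~$e_i$ and of the bits,
\[
0=\mathrm{const}+\sum_{k=1}^{K-1}\bigl(\Pi_k^{q_{k+1}}-\Pi_k^0\bigr)+\sum_{i=1}^Nr_i\,(10\,o_i-m_i-e_i).
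\]
Moreover, $z+\Pi_K^2=\mathrm{const}+\zeta+\Pi_K^{q_{K+1}}$.
We substitute the second identity in~\eqref{eq:objective} and add the first.
The coefficient of~$e_i$ becomes $-(1+r_i)$, and after expanding the~$o_j$, that of~$w_i$ becomes
\[
13-10i+10\sum\nolimits_{j<i}r_j-10r_i=\beta_i.
\]
The remaining terms of rotor~$i$ of level~$k$ are $x_{i,q}-x_{i,q+1}-r_im_i$ with $q\coloneqq q_{k+1}$.
If $r_i=0$, then $q=s_i+1$ and they equal $u_i-v_i$.
If $r_i=1$, then $q=s_i$ and they equal $-2u_i-v_i$.
\qed
\end{proof}

\subsection{The improving basic directions}\label{sec:directions}

Fix $t\ge0$.
Near its corner~$s_i$, rotor~$i$ is governed by six \emph{local} constraints:
\begin{align*}
&U\colon u_i\ge0,&&V\colon v_i\ge0,&&T\colon u_i+v_i\ge1,\\
&G\colon u_i+2v_i+w_i\ge2,&&L\colon w_i\ge0,&&O\colon w_i\le W_i.
\end{align*}
We distinguish four \emph{modes} of a rotor.
\begin{center}
\begin{tabular}{l@{\qquad}l@{\qquad}l@{\qquad}l}
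\toprule
mode&$(u_i,v_i,w_i)$&tight&active\\
\midrule
locked&$(0,1,0)$&$U,T,G,L$&$U,T,L$ or $U,T,G$\\
open&$(0,1,W_i)$&$U,T,O$&$U,T,O$\\
ajar&$(1,0,1)$&$V,T,G$&$V,T,G$\\
ready&$(1,0,W_i)$&$V,T,O$&$V,T,O$\\
\bottomrule
\end{tabular}
\end{center}
Let~$\mathcal F$ be the face of~$\PP$ on which $y=0$ and $e_i=0$ for all~$i$.

\begin{lemma}\label{lem:local}
Let $\vec x\in\mathcal F$.
Then $z>0$, and $w_i<1+z$ for all~$i$.
If $u_i+v_i=1$, then every tight constraint of rotor~$i$ other than $e_i\ge0$ is local.
If $(u_i,v_i,w_i)$ appears in the table, then the tight local constraints are those listed.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:size} gives $z\ge M_{K+1}/2>w_i$.
If $u_i+v_i=1$, it also gives $x_{i,s_i}=m_i-1>2$.
Every constraint in~\eqref{eq:rotor} that is not local contains~$x_{i,s_i}$ and is therefore slack.
The last claim follows from $W_i\ge2$.
\qed
\end{proof}

\begin{definition}\label{def:regular}
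A state is \emph{$t$-regular} if $\vec x\in\mathcal F$, every rotor is in one of the four modes, the set~$\A$ consists of $y\ge0$, all $e_i\ge0$, and the three active constraints of each rotor, and the following hold:
\begin{enumerate}
\item Every rotor~$i$ other than the current one is locked, or it is open and $r_i=1$.
\item If the current rotor~$p$ is not locked, then all rotors $i<p$ are locked.
\end{enumerate}
\end{definition}

Consider a $t$-regular state, and let~$Q$ be the set of rotors that are open or ready.
Put $\hat w_i\coloneqq-o_i$ for $i\in Q$ and $\hat w_i\coloneqq w_i$ otherwise.
Then~$y$ and the functions $u_i,v_i,\hat w_i,e_i$ form an affine coordinate system.
Indeed, they determine $w_N,\dots,w_1$ in this order, then the variables~$x_{i,s_i}$ level by level, and finally~$z$.

The tight local constraints of rotor~$i$ involve only $(u_i,v_i,\hat w_i)$, and the three active ones are independent.
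So~$\A$ is a basis, and releasing a local constraint changes only these three coordinates of one rotor.
Define recursively
\[
\gamma_i\coloneqq\beta_i+\sum_{j\in Q,\ j<i}\gamma_j.
\]
The coefficient of~$w_i$ in $\sum_j\gamma_j\hat w_j$ is $\gamma_i-\sum_{j\in Q,\,j<i}\gamma_j=\beta_i$.
Hence Lemma~\ref{lem:objective} gives
\[
\varphi=\mathrm{const}-y+\sum_{i=1}^N\bigl(\alpha_iu_i-v_i+\gamma_i\hat w_i-(1+r_i)e_i\bigr).
\]
In particular, releasing $y\ge0$ or $e_i\ge0$ has slope $-1$ or~$-2$.
Table~\ref{tab:directions} lists all other basic directions.

\begin{table}[t]
\centering
\caption{The basic directions of rotor~$i$. Two of them are infeasible, because they violate the tight constraint that is not active. All others are feasible.}\label{tab:directions}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}l}
\toprule
mode and active set&released&change of $(u_i,v_i,\hat w_i)$&slope\\
\midrule
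locked, $U,T,L$&$L$&$(0,0,1)$&$\gamma_i$\\
&$T$&$(0,1,0)$&$-1$\\
&$U$&$(1,-1,0)$&(violates $G$)\\
\midrule
locked, $U,T,G$&$G$&$(0,0,1)$&$\gamma_i$\\
&$T$&$(0,1,-2)$&(violates $L$)\\
&$U$&$(1,-1,1)$&$\alpha_i+1+\gamma_i$\\
\midrule
open, $U,T,O$&$O$&$(0,0,-1)$&$-\gamma_i$\\
&$T$&$(0,1,0)$&$-1$\\
&$U$&$(1,-1,0)$&$\alpha_i+1$\\
\midrule
ajar, $V,T,G$&$G$&$(0,0,1)$&$\gamma_i$\\
&$T$&$(1,0,-1)$&$\alpha_i-\gamma_i$\\
&$V$&$(-1,1,-1)$&$-(\alpha_i+1+\gamma_i)$\\
\midrule
ready, $V,T,O$&$O$&$(0,0,-1)$&$-\gamma_i$\\
&$T$&$(1,0,0)$&$\alpha_i$\\
&$V$&$(-1,1,0)$&$-(\alpha_i+1)$\\
\bottomrule
\end{tabular}
\end{table}

Call the current rotor~$p$ \emph{enabled} if all rotors $i<p$ are locked.

\begin{proposition}\label{prop:directions}
In a $t$-regular state, every feasible basic direction has a non-zero integer slope.
The improving ones are exactly the following:
\begin{enumerate}
\item For an open rotor~$i$ with $r_i=1$, release~$O$.
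\item If~$p$ is enabled and locked, release whichever of~$L$ and~$G$ is active. If~$G$ is active, one may also release~$U$.
\item If~$p$ is open, release~$U$. If~$p$ is ajar, release~$G$.
\item If~$p$ is ready, release~$T$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\beta_p=3$, and $\beta_i\le-7$ for every other rotor.
Induction gives $\gamma_i\le-7$ for $i<p$, and for all~$i$ if there is no current rotor.
Hence $\gamma_p=3$ if~$p$ is enabled, and $\gamma_p\le-4$ otherwise.
For $i>p$, induction gives $\gamma_i\le-7+3=-4$, since only the term~$\gamma_p$ can be positive.

Consider a rotor~$i$ that is not an enabled current rotor, so that $\gamma_i\le-4$.
By Definition~\ref{def:regular}, it is locked, or it is open with $\alpha_i=-2$.
If it is locked, its feasible slopes are among $\gamma_i$, $-1$, and $\alpha_i+1+\gamma_i\le-2$.
If it is open, they are $-\gamma_i>0$, $-1$, and~$-1$.

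An enabled current rotor has $\alpha_p=1$ and $\gamma_p=3$.
In the order of Table~\ref{tab:directions}, its feasible slopes are
\[
(3,-1),\qquad(3,5),\qquad(-3,-1,2),\qquad(3,-2,-5),\qquad(-3,1,-2).
\]
A current rotor that is not locked is always enabled, so the list is complete.
\qed
\end{proof}

\subsection{Visiting all values of the counter}\label{sec:counter}

We now follow these directions to their endpoints.

\begin{proposition}\label{prop:step}
A non-degenerate pivot from a $t$-regular state changes the mode of one rotor.
In the four cases of Proposition~\ref{prop:directions}, the result is as follows, whichever blocking constraint is added:
\begin{enumerate}
\item Rotor~$i$ becomes locked, and the state is $t$-regular.
\item Rotor~$p$ becomes open or ajar, and the state is $t$-regular.
\item Rotor~$p$ becomes ready, and the state is $t$-regular.
\item Rotor~$p$ becomes open in its next corner, and the state is $(t+1)$-regular.
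\end{enumerate}
\end{proposition}
\begin{proof}
The step stays in~$\mathcal F$, and it has an endpoint because~$\PP$ is bounded.
Every other rotor~$j$ keeps its coordinates $(u_j,v_j,\hat w_j)$.
By Lemma~\ref{lem:local}, it keeps its mode and its tight constraints.
So all blocking constraints belong to the moving rotor.
In cases (i)--(iii), the constraint~$T$ stays tight, and hence they are local.

In case~(i), the value~$w_i$ decreases with $(u_i,v_i)=(0,1)$.
The step ends at $w_i=0$, where both~$G$ and~$L$ block it.
Either choice makes the rotor locked.

In case~(ii), releasing~$L$ or~$G$ raises~$w_p$ until~$O$ blocks, and the rotor is open.
Releasing~$U$ moves through the points $(\lambda,1-\lambda,\lambda)$.
Since $W_p\ge2$, only~$V$ blocks, at $\lambda=1$, and the rotor is ajar.

In case~(iii), an open rotor moves through $(\lambda,1-\lambda,W_p)$.
Here~$G$ has slack $W_p-\lambda>0$, so only~$V$ blocks, at $\lambda=1$.
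An ajar rotor raises~$w_p$ until~$O$ blocks.
Both steps make the rotor ready.

These three cases preserve Definition~\ref{def:regular}, because~$p$ is enabled in (ii) and~(iii).

In case~(iv), write $s\coloneqq s_p$.
At the endpoint, we have $x_{p,s-1}=0$, $x_{p,s+1}>1$, and $w_p=W_p\ge2$.
The constraint
\begin{equation}\label{eq:next}
x_{p,s-1}+x_{p,s}\ge1
\end{equation}
gives $x_{p,s}\ge1$.
So all constraints in~\eqref{eq:rotor} other than $x_{p,s-1}\ge0$ and~\eqref{eq:next} are slack, as is~$L$.
Thus~\eqref{eq:next} is the only blocking constraint, and $x_{p,s}=1$.
Relative to the corner $s+1$, the constraint $x_{p,s-1}\ge0$ is~$U$, and~\eqref{eq:next} is~$T$.
So the rotor is open in that corner.

By Lemma~\ref{lem:increment}, all rotors are now in their positions for $t+1$.
The rotors below~$p$ are locked, rotor~$p$ is open with new bit $r_p=1$, and the rotors above~$p$ have kept their modes and bits.
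In particular, every rotor with bit~$0$ is locked.
Hence the state is $(t+1)$-regular.
\qed
\end{proof}

The method cannot start with locked rotors, since it would put all four tight constraints of each into~$\A$.
The variable~$z$ makes it close the locks itself.

\begin{proposition}\label{prop:start}
The point~$\vec{x^0}$ is a non-degenerate vertex.
After $N+1$ iterations from~$\vec{x^0}$, the state is $0$-regular and all rotors are locked.
Before each of these iterations, $\A$ is a basis, its feasible basic directions have non-zero integer slopes, and one of them is improving.
\end{proposition}
\begin{proof}
We use the notation for $t=-1$, so $r_i=1$, $\alpha_i=-2$, and $\beta_i=-7$ for all~$i$.
Call a rotor \emph{initial} if $(u_i,v_i,w_i)=(0,1,1)$ and $U$, $T$, and $w_i\le1+z$ are active.
Consider a state in which the rotors in a set~$J$ are initial, all others are locked, and the remaining active constraints are $z\ge0$ and all $e_i\ge0$.

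Lemma~\ref{lem:size} gives $y>0$ and $x_{i,s_i}>2$.
So the only tight constraints outside~$\A$ are the fourth local constraints of the locked rotors.
The starting state has this form with $J=[N]$.

Put $\hat w_i\coloneqq w_i-z$ for $i\in J$ and $\hat w_i\coloneqq w_i$ otherwise.
As before, $z$ and the $u_i,v_i,\hat w_i,e_i$ are affine coordinates, and~$\A$ is a basis.
In particular, $\vec{x^0}$ is a non-degenerate vertex.
By Lemma~\ref{lem:objective},
\[
\varphi=\mathrm{const}+(1-7|J|)\,z-\sum_{i=1}^N(2u_i+v_i+7\hat w_i+2e_i).
\]
Table~\ref{tab:directions} applies with $\gamma_i=-7$, where initial rotors use the rows of open ones.
Releasing $z\ge0$ has slope $1-7|J|$.
So all feasible slopes are non-zero integers.

If $J\ne\emptyset$, the feasible improving basic directions lower~$w_i$ for one $i\in J$.
The step is blocked by~$G$ and~$L$ at $w_i=0$, and rotor~$i$ becomes locked.
If $J=\emptyset$, the only one raises~$z$, and only $y\ge0$ blocks it.
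By Proposition~\ref{prop:equiv} and Lemma~\ref{lem:increment}, the claim follows.
\qed
\end{proof}

\subsection{Proofs of the exponential bounds}\label{sec:proofs}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
The program has $4N+1=8K+1$ variables and $13N+2=26K+2$ constraints.
The bounds on its entries can be read off from the definition.

By Proposition~\ref{prop:start}, every run reaches a $0$-regular state after $2K+1$ iterations.
Consider a $t$-regular state.
If some rotor with bit~$1$ is open, then Proposition~\ref{prop:directions}(i) provides a feasible improving basic direction.
Otherwise, if $t<3^K-1$, the current rotor is enabled and one of (ii)--(iv) does.
In the remaining case, $t=3^K-1$ and all rotors are locked.
For this~$t$, Lemma~\ref{lem:objective} reads
\[
\varphi=\mathrm{const}-y-\sum_{i=1}^N\bigl(u_i+(u_i+v_i-1)+7w_i+2e_i\bigr).
\]
Every subtracted term is non-negative on~$\PP$ and vanishes in the present point.
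So this point is optimal, and the method stops.

By Propositions~\ref{prop:equiv} and~\ref{prop:step}, every run therefore stays in regular states and passes through all values $t=0,\dots,3^K-1$.
Each increment takes one pivot of each of the types (ii), (iii), and~(iv).
It leaves one rotor open, which is later locked by one pivot of type~(i).
The number of iterations is thus $2K+1+4(3^K-1)$.
\qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor:qp}.}
By Cramer's rule, the entries of a basic direction~$\vec d$ have absolute value at most $(10n)^n$.
Let $H\coloneqq4nM_{K+1}(10n)^n$ and $\vec a\coloneqq H\vec c$.
Lemma~\ref{lem:size} gives $|\vec x^\top\vec d|<H$ on~$\PP$.
For $f(\vec x)=-\|\vec x-\vec a\|^2$, we have
\[
\nabla f(\vec x)^\top\vec d=2\,(H\,\vec c^\top\vec d-\vec x^\top\vec d).
\]
If $\vec c^\top\vec d$ is a non-zero integer, this derivative has the sign of $\vec c^\top\vec d$ on all of~$\PP$.
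By Propositions~\ref{prop:directions} and~\ref{prop:start}, this applies to all feasible basic directions in all states of the runs above.
So the method has the same choices for~$f$ as for~$\varphi$, and each step ends on the boundary with a positive derivative.
Every run for~$f$ therefore begins with a complete run for~$\varphi$.
\qed

\medskip
\noindent\textit{Proof of Corollary~\ref{cor:simplex}.}
The vertex~$\vec{x^0}$ has a unique basis.
Every basis in the runs above, except the last, has a non-degenerate improving pivot.
So an eager rule follows one of these runs.
\qed

\subsection{The role of degeneracy}\label{sec:degeneracy}

Our program is easy for a rule that makes degenerate pivots voluntarily.

\begin{proposition}\label{prop:short}
The simplex method can reach the optimum from~$\vec{x^0}$ with $2K+7$ pivots, two of which are degenerate.
\end{proposition}
\begin{proof}
Perform the first $2K+1$ pivots, always choosing~$L$ as the blocking constraint.
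All rotors are then locked in corner~$2$.
In the optimum, the rotors of level~$K$ are locked in corner~$0$ and all others in corner~$2$.
So only two rotors have to move.

We move them one after the other within~$\mathcal F$, keeping all lock variables at zero.
This leaves the lower levels unchanged, so~$\varphi$ changes like~$\Pi_K^0$, that is, like $u_i-v_i$ for the moving rotor~$i$.
Releasing~$U$ has slope~$2$ and is a degenerate pivot, after which $T,G,L$ are active.
Releasing~$T$ now has direction $(2,-1,0)$ and slope~$3$.
It leads to $(u_i,v_i,w_i)=(2,0,0)$ with $V,G,L$ active.
Finally, releasing~$G$ has direction $(1,0,0)$ and slope~$1$.
It ends at $x_{i,2}=1$, where the constraints~$T$ and~$G$ of corner~$0$ block.
Adding~$T$ locks the rotor there.
\qed
\end{proof}

For non-degenerate systems, the method can keep any set of active constraints until it has optimized over the corresponding face.
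This is all that the argument of Kalai and Kleitman~\cite{kk}, in Kalai's monotone form~\cite{kalai}, requires.
We adapt it to concave objectives.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:upper}.}
For $\sigma\subseteq[m]$, let~$\PP_\sigma$ be the face on which all constraints in~$\sigma$ are tight, and let $f_\sigma$ be the maximum of~$f$ on it.
Call a state \emph{settled} if $f(\vec x)=f_\A$.

Suppose that $\vec x\in\PP_\sigma$ and $f(\vec x)<f_\sigma$, and let $\vec{x^*}$ maximize~$f$ on~$\PP_\sigma$.
By concavity, $\vec d\coloneqq\vec{x^*}-\vec x$ is feasible and improving, and step~(iii) along~$\vec d$ ends in the first point of value~$f_\sigma$.
With $\sigma=\A$, this shows that a settled state is reached in at most one iteration.

Now let a state be settled, and let $\sigma\subseteq\A$ satisfy $f(\vec x)<f_\sigma$.
The constraints that are tight in~$\vec x$ are linearly independent.
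So a feasible improving direction within~$\PP_\sigma$ is a sum of feasible directions within~$\PP_\sigma$, each of which releases at most one tight constraint.
One summand is improving.
Since the state is settled, this summand releases some $j\in\A\setminus\sigma$.
The direction towards a maximizer on $\PP_{\A\setminus\{j\}}$ is then admissible in step~(i).
It leads in one iteration to a settled state of larger value whose active set contains~$\sigma$.
We call such an iteration a \emph{$\sigma$-move}.

Let $\tau(h,\ell)\coloneqq0$ if $h=0$ or $\ell=0$, and otherwise
\[
\tau(h,\ell)\coloneqq2\,\tau(h,\ell-1)+\tau(h-1,\ell)+1.
\]
We claim the following for every settled state, every $\sigma\subseteq\A$ with $|\sigma|\ge n-h$, and every $S\subseteq[m]\setminus\sigma$ with $|S|<2^\ell$.
At most $\tau(h,\ell)$ many $\sigma$-moves suffice to reach a state with
\begin{equation}\label{eq:goal}
f(\vec x)=f_\sigma\qquad\text{or}\qquad\A\not\subseteq\sigma\cup S.
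\end{equation}
If $h=0$, then~$\PP_\sigma$ is a point.
If $\ell=0$, then $S=\emptyset$, and~\eqref{eq:goal} holds because the state is settled.

For the induction step, assume that~\eqref{eq:goal} cannot be reached with $\tau(h,\ell-1)$ moves.
Let $R\subseteq S$ consist of the indices of~$S$ that are active in some state reachable with at most this many $\sigma$-moves.
Then $|R|\ge2^{\ell-1}$, as otherwise the induction hypothesis for~$R$ contradicts the assumption.

Choose $j\in R$ maximizing $f_{\sigma\cup\{j\}}$, and move to a state in which~$j$ is active.
Apply the induction hypothesis to $\sigma\cup\{j\}$ and $S\setminus\{j\}$.
After at most $\tau(h-1,\ell)$ more moves, either~\eqref{eq:goal} holds, or $f(\vec x)=f_{\sigma\cup\{j\}}<f_\sigma$.
In the latter case, make one further $\sigma$-move.
By the choice of~$j$, no index of~$R$ can become active again.
Since $|S\setminus R|<2^{\ell-1}$, the induction hypothesis for $S\setminus R$ gives~\eqref{eq:goal} after at most $\tau(h,\ell-1)$ more moves.
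This proves the claim.

Pascal's rule gives $\tau(h,\ell)+1\le2^\ell\binom{h+\ell}{\ell}\le2^\ell(h+1)^\ell$.
The theorem follows with $\sigma=\emptyset$, $S=[m]$, $h=n$, and $\ell=\lfloor\log_2m\rfloor+1$.
\qed

\section{Future research}

With the best pivot rule, the active-set method for concave objectives is exponential in general and at most quasi-polynomial on non-degenerate systems.
We have not determined its growth in the non-degenerate case, where the polytopes of~\cite{openai} provide the lower bound.

\begin{question}
On non-degenerate systems, can concave quadratic objectives force substantially longer runs than linear ones?
\end{question}

Our locks stay degenerate while other rotors move, which is why the convention in step~(iv) matters.

\begin{question}
Does an exponential bound for a linear objective remain possible if the method may add any tight constraint after a step?
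\end{question}

Finally, our construction uses general integer coefficients, whereas degeneracy is most common in combinatorial programs.

\begin{question}
Is there a family of network flow programs on which every eager pivot rule needs exponentially many pivots?
\end{question}

\begin{thebibliography}{99}
\bibitem{az} Amenta, N., Ziegler, G.M.: Deformed products and maximal shadows of polytopes. Contemp. Math. \textbf{223}, 57--90 (1999)
\bibitem{bdhm} Bach, E., Disser, Y., Huiberts, S., Mosis, N.: An unconditional lower bound for the active-set method in almost-linear programming. arXiv:2507.16648. Preliminary version in SODA (2026)
\bibitem{bdm} Balig\'acs, J., Disser, Y., Mosis, N.: Finding the sink of an acyclic unique sink orientation takes superpolynomial time. arXiv:2612.37748 (2026)
\bibitem{bks} Black, A.E., Kafer, S., Sanit\`a, L.: Escaping degeneracy by following shadow edges. arXiv:2610.12130 (2026)
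\bibitem{cw} Chen, Y., Wiebe, A.: Non-realizability of 4091 topological prismatoids. arXiv:2611.38348 (2026)
\bibitem{dantzig} Dantzig, G.B.: Linear Programming and Extensions. Princeton University Press (1963)
\bibitem{dm} Disser, Y., Mosis, N.: An unconditional lower bound for the active-set method on the hypercube. In: IPCO (2025)
\bibitem{wolfe} Disser, Y., Mosis, N.: Wolfe's minimum-norm-point method generalizes the simplex method. arXiv:2611.12680 (2026)
\bibitem{fletcher} Fletcher, R.: Practical Methods of Optimization. Wiley (2000)
\bibitem{friedmann} Friedmann, O.: A subexponential lower bound for Zadeh's pivoting rule for solving linear programs and games. In: IPCO (2011)
\bibitem{fhz} Friedmann, O., Hansen, T.D., Zwick, U.: Subexponential lower bounds for randomized pivoting rules for the simplex algorithm. In: STOC (2011)
\bibitem{jeroslow} Jeroslow, R.G.: The simplex algorithm with the pivot rule of maximizing criterion improvement. Discrete Math. \textbf{4}, 367--377 (1973)
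\bibitem{kalai} Kalai, G.: Upper bounds for the diameter and height of graphs of convex polyhedra. Discrete Comput. Geom. \textbf{8}, 363--372 (1992)
\bibitem{kk} Kalai, G., Kleitman, D.J.: A quasi-polynomial bound for the diameter of graphs of polyhedra. Bull. Amer. Math. Soc. \textbf{26}, 315--316 (1992)
\bibitem{km} Klee, V., Minty, G.J.: How good is the simplex algorithm? In: Inequalities III, pp. 159--175 (1972)
\bibitem{ks} Kukharenko, K., Sanit\`a, L.: On the number of degenerate simplex pivots. Math. Program. \textbf{216}, 757--791 (2026)
\bibitem{nw} Nocedal, J., Wright, S.J.: Numerical Optimization. Springer (1999)
\bibitem{openai} OpenAI: Manuscript disproving the polynomial Hirsch conjecture (2026). Cited as reported in~\cite{bdm,cw}; not used in our proofs
\end{thebibliography}
\end{document}
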